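\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\bbR{\mathbb R}
\newcommand\cB{\mathcal B}
\newcommand\gl{\lambda}
\newcommand\hP{\widehat P}
\newcommand\dd{\,\mathrm d}
\newcommand\ii{\mathrm i}
\newcommand\norm[1]{\|#1\|}

\title[Mean and variance of balanced P\'olya urns: a short proof]
{A short proof of the mean and variance asymptotics for balanced P\'olya urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson found the asymptotics of the mean and the covariance matrix of a
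balanced small P\'olya urn, allowing random replacements and reducible urns.
We give a short proof under the same assumptions. The first two moments
together satisfy one homogeneous linear recursion, which we compare with a
linear differential equation. This gives a single formula for the covariance
matrix. It covers both the strictly small and the critical case, including
complex eigenvalues and Jordan blocks, and it also yields error terms.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

In a P\'olya urn, balls of finitely many colours are drawn one at a time, and
the colour drawn decides (possibly at random) which balls are then added or
removed. The urn is \emph{balanced} if its total weight grows by the same
amount at each step. Precise definitions are given in Section~\ref{Surn}.

The fluctuations of the composition $X_n$ after $n$ draws are governed by the
two leading eigenvalues $\gl_1$ and $\gl_2$ of the intensity matrix $A$. If
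$\Re\gl_2\le\frac12\gl_1$, the urn is called \emph{small}, and under
irreducibility and some further conditions $X_n$ is asymptotically normal; see
Athreya and Karlin \cite{AK} and Janson \cite{J04}.

Moments of small balanced urns were studied for two colours by, among others,
Bagchi and Pal \cite{BP}. For several colours, asymptotics of the mean and
variance are implicit in Bai and Hu \cite{BH99,BH05}, and the mean is treated
by Pouyanne \cite{P}. The general results, with explicit limits and with no
assumption of irreducibility or asymptotic normality, are due to Janson
\cite{J20}. His proof, like that of Bai and Hu, writes $X_n-\E X_n$ as a sum of
martingale differences multiplied by the matrices
$\prod_{i\le k<n}(I+A/w_k)$, where $w_k$ is the total weight at time $k$.
These products are estimated in both $i$ and $n$ by means of Gamma functions,
Cauchy's estimates and functional calculus. A preliminary bound on the variance
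is then used to find the limiting covariance of the martingale differences, and
two different applications of dominated convergence finish the cases
$\Re\gl_2<\frac12\gl_1$ and $\Re\gl_2=\frac12\gl_1$.

Janson later simplified the estimates of the products and used them to bound
all central moments \cite{J25}. There, as in Janson and Pouyanne \cite{JP} and
in the extension by Desmarais \cite{D} to urns balanced in expectation,
convergence of the covariance matrix is deduced from a central limit theorem.
That route therefore does not give the results of \cite{J20} in full. Mahmoud
\cite{M} shows how to compute the limit for irreducible urns from a system of
linear equations.

The purpose of this note is to prove the results of \cite{J20} on mean and
variance by a shorter argument. The pair $z_n=(\E X_n,\E X_nX_n')$ satisfies a
\emph{homogeneous} recursion $z_{n+1}=(I+G/w_n)z_n$, with a fixed linear map
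$G$. A few lines show that $z_n=e^{t_nG}y_n$, where $t_n$ is of order $\log n$
and $y_n$ is bounded. Since $G$ is block triangular, $e^{tG}$ can be written
down explicitly. The balance condition determines one linear functional of
$y_n$, and this functional gives the main terms; for everything else,
boundedness is enough. We thus need no martingales, no products depending on
two indices, and no preliminary variance bound. Apart from the Jordan
decomposition of $A$, the proof uses only calculus.

The ingredients are known. The recursion for $z_n$ is the case of degree at
most two of Pouyanne's formula for polynomial moments
\cite[Section~1]{P}; see also Kuba \cite{K} for recursions for the covariance
matrix. The equation $\dot z=Gz$ is the classical equation for the first two
moments of the branching process associated with the urn
\cite{AK}, \cite[Chapter~V]{AN}, \cite{J04}. Lemma~\ref{Lexp} is a weak matrix
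form of Euler's product for the Gamma function, and comparisons of this kind
are used in \cite{BH05,P,J20}. What appears to be new is the combination.
In \cite{P} and \cite{JP}, the operator corresponding to $G$ (for polynomials
of any degree) is decomposed into generalized eigenspaces, and much of the work
goes into controlling this decomposition. We apply the comparison to $G$ as a
whole, and never need its spectrum.

Section~\ref{Surn} fixes assumptions and notation, and Section~\ref{Sres}
states the results. The proofs are in Sections \ref{Sfirst}--\ref{Spf}, and
Section~\ref{Sfurther} has some comments, including error estimates.

\section{P\'olya urns}\label{Surn}

Our assumptions, and most of our notation, are those of \cite{J20}.

\subsection{Definition and assumptions}
There are $q\ge2$ colours. Colour $j$ has an \emph{activity} $a_j\ge0$ and a
random \emph{replacement vector} $\xi_j\in\bbR^q$ with
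$\E\norm{\xi_j}^2<\infty$. Vectors are columns, ${}'$ denotes transpose and
${}^*$ conjugate transpose, and $a:=(a_1,\dots,a_q)'$.

The composition $X_n\in\bbR^q$ is a Markov chain with $X_0$ non-random. Let
$w_n:=a\cdot X_n$. Given the past, colour $j$ is drawn at step $n+1$ with
probability $a_jX_{nj}/w_n$, and then $\Delta X_n:=X_{n+1}-X_n$ is an
independent copy of $\xi_j$. The entries of $\xi_j$ may be negative and need
not be integers. We assume throughout that the urn is \emph{tenable}, meaning
that a.s.\ $X_n\in[0,\infty)^q$ and $w_n>0$ for all $n$, and \emph{balanced},
meaning that $a\cdot\xi_j=b$ a.s.\ for all $j$, for a constant $b>0$. Hence
\begin{equation}\label{wn}
w_n=w_0+nb .
\end{equation}

\subsection{Notation}
Define the \emph{intensity matrix} $A$, and a linear map $\cB$ from vectors to
matrices, by
\begin{equation}\label{AB}
Ax:=\sum_{j=1}^q a_jx_j\E\xi_j,
\qquad
\cB(x):=\sum_{j=1}^q a_jx_j\E(\xi_j\xi_j').
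\end{equation}
The balance condition gives $a'A=ba'$. Let $\gl_1,\dots,\gl_q$ be the
eigenvalues of $A$, repeated according to algebraic multiplicity and listed by
decreasing real part. As in the theorems of \cite{J20}, we assume throughout
that
\begin{equation}\label{gap}
\gl_1=b\qquad\text{and}\qquad\Re\gl_2<\gl_1 .
\end{equation}

For an eigenvalue $\gl$, let $P_\gl$ be the spectral projection onto its
generalized eigenspace, let $N_\gl:=(A-\gl I)P_\gl$ be the nilpotent part, and
let $\nu_\gl+1$ be the size of its largest Jordan block. Let $\nu_2$ be the
largest $\nu_\gl$ with $\Re\gl=\Re\gl_2$. Since $\gl_1$ is simple,
$P_{\gl_1}=v_1a'$, where $v_1$ is the real vector with $Av_1=bv_1$ and
$a\cdot v_1=1$. Put
\begin{equation}\label{BH}
B:=\cB(v_1),\qquad \hP:=I-v_1a',\qquad H_s:=\hP e^{sA}=e^{sA}\hP .
\end{equation}
Then
\begin{equation}\label{jordan}
H_s=\sum_{\gl\ne\gl_1}e^{\gl s}\sum_{k=0}^{\nu_\gl}\frac{s^k}{k!}N_\gl^kP_\gl ,
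\end{equation}
summing over distinct eigenvalues, with $N_\gl^0=I$. In particular,
\begin{equation}\label{Hbound}
H_s=O\bigl((1+s)^{\nu_2}e^{s\Re\gl_2}\bigr),\qquad s\ge0 .
\end{equation}

Finally, we measure time by
\begin{equation}\label{tn}
t_n:=b^{-1}\log(w_n/w_0)\ge0 .
\end{equation}
Thus $w_0e^{bt_n}=w_n$, and $t_n=b^{-1}\log n+O(1)$. Implicit constants may
depend on the urn and on the parameter $\rho$ below, but not on $n$ or on the
time variables.

\section{Main results}\label{Sres}

The first three theorems are \cite[Theorems 3.1--3.3]{J20}. In all statements
the urn is tenable and balanced, and satisfies \eqref{gap}.

\begin{theorem}\label{TE}
For $n\ge2$,
\begin{equation}\label{te}
\E X_n=(n\gl_1+a\cdot X_0)v_1+O\bigl(n^{\Re\gl_2/\gl_1}\log^{\nu_2}n\bigr).
\end{equation}
In particular, $\E X_n-n\gl_1v_1$ is $o(n)$, and it is $o(n^{1/2})$ if
$\Re\gl_2<\frac12\gl_1$.
\end{theorem}

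\begin{theorem}\label{TV1}
If $\Re\gl_2<\frac12\gl_1$, then, as $n\to\infty$,
\begin{equation}\label{tv1}
\frac{\Var(X_n)}{n}\to
\Sigma:=\gl_1\int_0^\infty \hP e^{sA}Be^{sA'}\hP'e^{-\gl_1s}\dd s .
\end{equation}
\end{theorem}

\begin{theorem}\label{TV2}
If $\Re\gl_2=\frac12\gl_1$, then, as $n\to\infty$,
\begin{equation}\label{tv2}
\frac{\Var(X_n)}{n\log^{2\nu_2+1}n}\to
\frac{\gl_1^{-2\nu_2}}{(2\nu_2+1)(\nu_2!)^2}
\sum_{\Re\gl=\gl_1/2}N_\gl^{\nu_2}P_\gl BP_\gl^*(N_\gl^*)^{\nu_2}.
\end{equation}
\end{theorem}

Both variance theorems will follow from one formula.

\begin{theorem}\label{TV}
Fix $\rho>0$ with $\rho\ge\Re\gl_2$. Then, for $n\ge2$,
\begin{equation}\label{tv}
\Var(X_n)=w_n\int_0^{t_n}H_sBH_s'e^{-bs}\dd s
+O\bigl(n^{2\rho/b}\log^{2\nu_2}n\bigr).
\end{equation}
\end{theorem}

The same formula gives the law of large numbers in \cite[Theorem 3.5]{J20}.

\begin{theorem}\label{TL}
$X_n/n\to\gl_1v_1$ a.s.\ and in $L^2$.
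\end{theorem}

\section{Proofs, first steps}\label{Sfirst}

Let $m_n:=\E X_n$ and $S_n:=\E(X_nX_n')$. These are finite, since
$\E\norm{\Delta X_n}^2\le\max_j\E\norm{\xi_j}^2$. By the drawing rule and
\eqref{AB},
\[
\E(\Delta X_n\mid X_n)=\frac{AX_n}{w_n},
\qquad
\E\bigl(\Delta X_n(\Delta X_n)'\mid X_n\bigr)=\frac{\cB(X_n)}{w_n}.
\]
We substitute $X_{n+1}=X_n+\Delta X_n$ and take expectations. As $w_n$ is
non-random, this gives
\[
m_{n+1}=m_n+\frac{Am_n}{w_n},
\qquad
S_{n+1}=S_n+\frac{AS_n+S_nA'+\cB(m_n)}{w_n}.
\]
In other words, $z_n:=(m_n,S_n)$ satisfies
\begin{equation}\label{rec}
z_{n+1}=(I+G/w_n)z_n ,
\end{equation}
where $G$ is the linear map on $\bbR^q\times\bbR^{q\times q}$ given by
\[
G(x,Q):=\bigl(Ax,\ AQ+QA'+\cB(x)\bigr).
\]
Its exponential is, by variation of constants,
\begin{equation}\label{expG}
e^{tG}(x,Q)=\Bigl(e^{tA}x,\ \ e^{tA}Qe^{tA'}
+\int_0^te^{sA}\cB\bigl(e^{(t-s)A}x\bigr)e^{sA'}\dd s\Bigr).
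\end{equation}
(To check this, substitute $s=t-u$ and differentiate in $t$. The right-hand
side solves $\dot z=Gz$ and equals $(x,Q)$ at $t=0$.)

\section{A matrix estimate}\label{Smatrix}

\begin{lemma}\label{Lexp}
Let $G$ be any linear map on a finite-dimensional normed space, and let $z_n$
satisfy \eqref{rec}. Then $y_n:=e^{-t_nG}z_n$ is bounded.
\end{lemma}

\begin{proof}
We have $t_{n+1}-t_n=b^{-1}\log(1+b/w_n)=1/w_n+O(n^{-2})$, and therefore
$e^{-(t_{n+1}-t_n)G}=I-G/w_n+O(n^{-2})$. Since $G$ commutes with $e^{tG}$,
\[
y_{n+1}=e^{-(t_{n+1}-t_n)G}(I+G/w_n)\,y_n=\bigl(I+O(n^{-2})\bigr)y_n .
\]
The result follows because $\prod_{n\ge1}(1+Cn^{-2})<\infty$ for every $C>0$.
\end{proof}

\section{Completions of the proofs}\label{Spf}

By Lemma~\ref{Lexp},
\begin{equation}\label{rep}
(m_n,S_n)=e^{t_nG}(x_n,Q_n)
\qquad\text{with $x_n=O(1)$ and $Q_n=O(1)$}.
\end{equation}
In particular, $m_n=e^{t_nA}x_n$ by \eqref{expG}. Since $a'A=ba'$, we get
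$w_n=a\cdot m_n=e^{bt_n}a\cdot x_n$, so $a\cdot x_n=w_0$ by \eqref{tn}. Hence
$x_n=w_0v_1+\hP x_n$, and
\begin{equation}\label{split}
e^{uA}x_n=w_0e^{bu}v_1+H_ux_n,\qquad u\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TE}]
Taking $u=t_n$ in \eqref{split} gives $m_n=w_nv_1+H_{t_n}x_n$. Now use
\eqref{wn} and \eqref{Hbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TV}]
Write $t=t_n$. Since $a\cdot X_n$ is non-random, $X_n-m_n=\hP(X_n-m_n)$, and
thus $\Var(X_n)=\hP(S_n-m_nm_n')\hP'$. We insert $m_n$ and $S_n$ from
\eqref{rep} and \eqref{expG}, and use \eqref{split} with $u=t-s$ in the
integral. As $w_0e^{b(t-s)}=w_ne^{-bs}$, we obtain the identity
\begin{equation}\label{exact}
\begin{split}
\Var(X_n)={}&w_n\int_0^tH_sBH_s'e^{-bs}\dd s\\
&+H_t(Q_n-x_nx_n')H_t'+\int_0^tH_s\,\cB(H_{t-s}x_n)\,H_s'\dd s .
\end{split}
\end{equation}
Let $g(s):=(1+s)^{\nu_2}e^{\rho s}$, so that $H_s=O(g(s))$ by \eqref{Hbound}.
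The second term in \eqref{exact} is $O(g(t)^2)$. So is the third, since
$g(t-u)\le e^{-\rho u}g(t)$ for $0\le u\le t$ and hence
\[
\int_0^tg(t-u)^2g(u)\dd u
\le g(t)^2\int_0^\infty(1+u)^{\nu_2}e^{-\rho u}\dd u=O\bigl(g(t)^2\bigr).
\]
Finally, $g(t_n)^2=O(n^{2\rho/b}\log^{2\nu_2}n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TV1}]
Take $\rho<b/2$ in \eqref{tv}. The error term is then $o(n)$. Moreover,
$w_n/n\to b=\gl_1$ and $t_n\to\infty$, and the integral over $[0,\infty)$
converges absolutely by \eqref{Hbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TV2}]
Write $\nu=\nu_2$ and take $\rho=b/2$ in \eqref{tv}. The error term is then
$O(n\log^{2\nu}n)$, which is negligible. Let $K_\gl:=N_\gl^\nu P_\gl/\nu!$,
and let $\gl$ and $\mu$ run over the eigenvalues with real part $b/2$. By
\eqref{jordan}, as $s\to\infty$,
\begin{equation}\label{lead}
e^{-bs/2}H_s=s^\nu\sum_\gl e^{\ii s\Im\gl}K_\gl+o(s^\nu).
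\end{equation}
Since $H_s$ is real, $H_s'=H_s^*$, and so
\[
H_sBH_s'e^{-bs}
=s^{2\nu}\sum_{\gl,\mu}e^{\ii s(\Im\gl-\Im\mu)}K_\gl BK_\mu^*+o(s^{2\nu}).
\]
If $\gl\ne\mu$, then $\tau:=\Im\gl-\Im\mu\ne0$, and one integration by parts
gives $\int_0^ts^{2\nu}e^{\ii\tau s}\dd s=O(t^{2\nu})$. Therefore, as
$t\to\infty$,
\begin{equation}\label{int}
\int_0^tH_sBH_s'e^{-bs}\dd s
=\frac{t^{2\nu+1}}{2\nu+1}\sum_\gl K_\gl BK_\gl^*+o(t^{2\nu+1}).
\end{equation}
This yields \eqref{tv2}, because
$w_nt_n^{2\nu+1}\sim b^{-2\nu}n\log^{2\nu+1}n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TL}]
Take $\rho\in[b/2,b)$ with $\rho\ge\Re\gl_2$, and let $g$ be as above. Then
$g(s)^2e^{-bs}$ is non-decreasing, so \eqref{tv} gives
$\Var(X_n)=O(n^{2\rho/b}\log^{2\nu_2+1}n)$. Together with \eqref{te}, this
shows that
\[
\E\norm{X_n/n-bv_1}^2=O(n^{-\varepsilon})
\]
for some $\varepsilon>0$, which proves convergence in $L^2$.

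For a.s.\ convergence we use the standard subsequence argument. Let $n_k:=k^p$
with an integer $p>1/\varepsilon$. Then
$\sum_k\E\norm{X_{n_k}/n_k-bv_1}^2<\infty$, so $X_{n_k}/n_k\to bv_1$ a.s.
For $n_k\le n\le n_{k+1}$ we have
\[
\norm{X_n-X_{n_k}}\le D_k:=\sum_{n_k\le j<n_{k+1}}\norm{\Delta X_j}.
\]
Minkowski's inequality gives $(\E D_k^2)^{1/2}=O(n_{k+1}-n_k)=O(n_k/k)$. Hence
$\sum_k\E(D_k/n_k)^2<\infty$, and $D_k/n_k\to0$ a.s. Since $n_{k+1}/n_k\to1$,
the whole sequence converges a.s.
\end{proof}

\section{Further comments}\label{Sfurther}

\begin{remark}
The proofs also give rates of convergence, which are not stated in \cite{J20}.

If $\Re\gl_2<\frac12\gl_1$, take $\rho<b/2$ as in Theorem~\ref{TV}. Since
$g(t+u)\le g(t)g(u)$, we have
$\int_t^\infty g(s)^2e^{-bs}\dd s=O(g(t)^2e^{-bt})$, and thus
\[
\Var(X_n)=n\Sigma+O\bigl(n^{2\rho/\gl_1}\log^{2\nu_2}n\bigr).
\]

If $\Re\gl_2=\frac12\gl_1$, then by \eqref{jordan} the error in \eqref{lead} is
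$O(s^{\nu-1})$ when $\nu\ge1$, and exponentially small when $\nu=0$. The error
in \eqref{int} is thus $O(t^{2\nu})$, and \eqref{tv2} holds with error
$O(1/\log n)$.
\end{remark}

\begin{remark}
The identity \eqref{exact} shows the difference between small and large urns.
Its first term depends on $X_0$ only through $w_0$. All other information on
the initial state is carried by the bounded quantities $x_n$ and $Q_n$ in the
last two terms. These terms are negligible for a small urn. When
$\Re\gl_2>\frac12\gl_1$, we obtain the same bound
$O(n^{2\Re\gl_2/\gl_1}\log^{2\nu_2}n)$ for all three terms.
\end{remark}

\begin{remark}
Although $\dot z=Gz$ is the moment equation of a branching process, the urn is
never embedded in continuous time, and $(x_n,Q_n)$ need not be the moments of
any random vector. For this reason the argument requires no conditions on the
signs of the replacements beyond tenability.
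\end{remark}

\end{document}
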